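\documentclass[12pt,a4paper]{amsart}

\usepackage[top=37mm,bottom=37mm,left=27mm,right=27mm]{geometry}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\g}{\mathfrak}
\newcommand{\s}{\mathsf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\begin{document}
\title[Polar homogeneous foliations in rank one]
{A uniform proof of the classification of polar homogeneous foliations in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to D\'iaz-Ramos and Lorenzo-Naveiro, of the polar homogeneous foliations on noncompact symmetric spaces of rank one.
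A single argument covers the real, complex, quaternionic and Cayley hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a closed connected group of isometries of a Riemannian manifold $M$.
A \emph{section} for $H$ is a complete connected submanifold that intersects all orbits and is perpendicular to them at each of its points, and the action is \emph{polar} when a section exists.
If all orbits have the same dimension, they are the leaves of a \emph{homogeneous foliation}, which is called \emph{trivial} when its leaves are points.
Parallel affine subspaces of a Euclidean space form a polar homogeneous foliation, and so do concentric horospheres of a hyperbolic space.

Polar actions on the compact symmetric spaces of rank one are known from the work of Dadok~\cite{Dadok}, Podest\`a and Thorbergsson~\cite{PT}, and Gorodski and Kollross~\cite{GK}.
The noncompact duals of these spaces are the hyperbolic spaces $\F\s{H}^n$, where $\F\in\{\R,\C,\HH,\OO\}$, $n\geq 2$, and $n=2$ if $\F=\OO$.
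Their polar homogeneous foliations were determined in several stages.
The real case is covered by Wu's work~\cite{Wu}, and the complex case was solved by Berndt and D\'iaz-Ramos~\cite{BD}.
Results valid in any rank settled codimension one~\cite{BT}, flat sections~\cite{BDT}, and codimension two~\cite{DL2}.
Recently, D\'iaz-Ramos and Lorenzo-Naveiro~\cite{DL} completed the classification with one argument for $\HH\s{H}^n$ and another for $\OO\s{H}^2$.
The aim of this note is to prove the whole classification at once, without relying on any of these cases.

To state it, write $\F\s{H}^n=G/K$, with $G$ the identity component of the isometry group.
Take an Iwasawa decomposition $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$, where $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$ is the sum of the positive root spaces.
For subspaces $\g{b}\subseteq\g{a}$ and $\g{v}\subseteq\g{g}_\alpha$, let $\s{S}_{\g{b},\g{v}}$ be the connected subgroup of $G$ with Lie algebra
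\[
\g{s}_{\g{b},\g{v}}=(\g{a}\ominus\g{b})\oplus(\g{g}_\alpha\ominus\g{v})\oplus\g{g}_{2\alpha},
\]
where $\ominus$ stands for orthogonal complement.
We call $\g{v}$ \emph{abelian} if $[\g{v},\g{v}]=0$.

\begin{maintheorem}[{\cite[Theorem~3]{DL}}]\label{th:main}
The following statements hold for every hyperbolic space $M=\F\s{H}^n$, $n\geq 2$.
\begin{enumerate}[{\rm (1)}]
\item\label{it:examples}
If $\g{v}$ is abelian, the orbits of $\s{S}_{\g{b},\g{v}}$ form a polar homogeneous foliation on $M$.
\item\label{it:classification}
Every nontrivial polar homogeneous foliation on $M$ is mapped onto one of the foliations in~\textup{(\ref{it:examples})} by an isometry of $M$.
\item\label{it:congruence}
For abelian $\g{v}_1$ and $\g{v}_2$, the orbit foliations of $\s{S}_{\g{b}_1,\g{v}_1}$ and $\s{S}_{\g{b}_2,\g{v}_2}$ are isometrically congruent exactly when $\dim\g{b}_1=\dim\g{b}_2$ and $\dim\g{v}_1=\dim\g{v}_2$.
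\end{enumerate}
\end{maintheorem}

The pair $(\dim\g{b},\dim\g{v})$ ranges over $\{0,1\}\times\{0,\dots,n-1\}$.
Together with the trivial foliation, this gives $2n+1$ congruence classes if $\F\neq\R$.
If $\F=\R$, the group $\s{S}_{\g{a},\g{g}_\alpha}$ is itself trivial, so the count in~\cite[Theorem~2]{DL} should read $2n$ in that case.

The substance of the theorem is~(\ref{it:classification}).
Like the earlier proofs, ours first reduces to a group $H$ that fixes a point $x$ at infinity.
At an arbitrary base point, the normal space of the orbit need not be compatible with the root space decomposition, and the long computations in~\cite{BD} and~\cite[Section~5]{DL} deal with its possible diagonal positions.
The new step is a choice of base point that excludes all of them.
Every section has a point at which the direction of $x$ is either tangent or normal to it.
At such a point, either the Lie algebra generated by the normal space or the Lie algebra of $H$ is invariant under $\ad(\g{a})$.
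In both cases the polarity condition can be read one root space at a time, and a few brackets determine the normal space.
A focal point argument then identifies the leaves.

Several ingredients have precedents.
The reduction to a fixed point at infinity is known from~\cite{BDT,BD}, and we include a direct proof.
A change of base point is used in~\cite[Lemmas~4.3 and~4.4]{DL} to put one normal vector in good position.
The operator $\ad(B+T)$ in our Proposition~\ref{prop:graded} appears in~\cite[Lemma~4.3]{DL2}, where its invertibility on root spaces is exploited.
The brackets in Proposition~\ref{prop:normal} come from~\cite[Section~4]{BD} and~\cite[Section~6]{DL}.
Both papers also obtain a contradiction by comparing isotropy groups along $\Exp(\g{g}_\alpha)\cdot o$, an idea that reappears in Proposition~\ref{prop:centralize}.

The only result on polar actions that we quote is the standard polarity criterion, Proposition~\ref{prop:criterion}.
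Everything else is derived from textbook facts on Lie groups and negative curvature.
In particular, we do not need the classification of totally geodesic submanifolds, Mostow's description of maximal solvable subalgebras, the theorems on quaternionic submanifolds and minimal orbits invoked in~\cite{DL}, or the orbit equivalence result~\cite[Proposition~4.8]{DL2}.
The algebra $\F$ plays no role in the proofs of~(\ref{it:examples}) and~(\ref{it:classification}).

The note is organized as follows.
Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:examples} proves parts~(\ref{it:examples}) and~(\ref{it:congruence}) of Theorem~\ref{th:main}.
In Section~\ref{sec:general} we choose the point at infinity and the base point.
Part~(\ref{it:classification}) is proved in Section~\ref{sec:classification}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Hyperbolic spaces}\hfill

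The background for this subsection can be found in~\cite{Eberlein} and~\cite[Chapter~VI]{Knapp}.
Let $M$ be a symmetric space of noncompact type and rank one.
The identity component $G$ of its isometry group has trivial center, so it is a linear group.
Adding the ideal boundary to $M$ gives a closed ball $\overline{M}=M\cup M(\infty)$ on which $G$ acts continuously, and any two points of $M(\infty)$ are joined by a unique geodesic.

A Busemann function $f$ of a point $x\in M(\infty)$ is smooth and convex, and $-\operatorname{grad}f$ is the unit vector field pointing to $x$.
Isometries fixing $x$ preserve $f$ up to an additive constant.
Since the curvature has a negative upper bound, $f$ tends to $+\infty$ along every geodesic ray that does not converge to $x$, and it is strictly convex along every geodesic that does not have $x$ as an endpoint.

A point $o\in M$ determines the isotropy group $K$, a Cartan involution $\theta$ and a Cartan decomposition $\g{g}=\g{k}\oplus\g{p}$, with $\g{p}\cong T_oM$.
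We equip $\g{g}$ with the inner product $\langle X,Y\rangle=-\mathcal{B}(X,\theta Y)$, where $\mathcal{B}$ is the Killing form.
On $\g{p}$ it is a multiple of the Riemannian metric, and $\ad(X)^*=-\ad(\theta X)$ for all $X\in\g{g}$.
We will often use the identities
\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[(1-\theta)X,(1-\theta)Y]&=(1+\theta)\bigl([X,Y]-[\theta X,Y]\bigr),\\
[(1+\theta)X,(1-\theta)Y]&=(1-\theta)\bigl([X,Y]+[\theta X,Y]\bigr).
\end{aligned}
\end{equation}

Given also $x\in M(\infty)$, let $\g{a}\subseteq\g{p}$ be the line tangent to the geodesic from $o$ to $x$.
It yields the orthogonal root space decomposition
\begin{equation}\label{eq:roots}
\g{g}=\g{g}_{-2\alpha}\oplus\g{g}_{-\alpha}\oplus\g{g}_0\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha},
\end{equation}
where $\theta\g{g}_\lambda=\g{g}_{-\lambda}$, $\g{g}_0=\g{k}_0\oplus\g{a}$ with $\g{k}_0=\g{g}_0\cap\g{k}$, and $\g{g}_{2\alpha}$ may be zero.
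We choose the sign of $\alpha$ so that the vector $B\in\g{a}$ with $\alpha(B)=1$ points to $x$.
Thus \eqref{eq:roots} is the eigenspace decomposition of $\ad(B)$.
Put $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, and let $K_0$, $A$, $N$ be the connected subgroups with Lie algebras $\g{k}_0$, $\g{a}$, $\g{n}$.
The stabilizer of $x$ has Lie algebra $\g{k}_0\oplus\g{a}\oplus\g{n}$, the group $N$ preserves $f$, and $AN$ is a closed, simply connected, solvable subgroup that acts simply transitively on $M$.
As $G$ is transitive on the pairs $(o,x)$, changing this pair only replaces the groups $\s{S}_{\g{b},\g{v}}$ by conjugate ones.

For $Z\in\g{g}_{2\alpha}$ define $J_Z\colon\g{g}_\alpha\to\g{g}_\alpha$ by $J_ZU=[Z,\theta U]$.
Then
\begin{equation}\label{eq:J}
\langle J_ZU,V\rangle=\langle Z,[U,V]\rangle,\qquad U,V\in\g{g}_\alpha,
\end{equation}
so $J_Z$ is skew-symmetric.
We record two well-known facts.

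\begin{lemma}\label{lemma:roots}
\begin{enumerate}[{\rm (i)}]
\item
Let $X,Y\in\g{g}_\lambda$, where $\lambda\in\{\alpha,2\alpha\}$.
If $X\perp Y$, then $[\theta X,Y]\in\g{k}_0$.
If $X\neq0$, then $[\theta X,X]$ spans $\g{a}$.
\item
The map $J_Z$ is invertible for $Z\neq 0$, and $[\g{g}_\alpha,\g{g}_\alpha]=\g{g}_{2\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\theta X,Y]\in\g{g}_0$, $\langle[\theta X,Y],B\rangle=\lambda(B)\langle X,Y\rangle$ and $[\theta X,X]\in\g{p}$, which gives~(i).
If $Z$ and $U$ are nonzero, then $[\theta Z,J_ZU]=[[\theta Z,Z],\theta U]\neq0$ by~(i), so $J_Z$ is injective.
By~\eqref{eq:J}, no nonzero $Z\in\g{g}_{2\alpha}$ is orthogonal to $[\g{g}_\alpha,\g{g}_\alpha]$.
\end{proof}

\subsection{Polar actions}\hfill

For a subgroup $H\subseteq G$ with Lie algebra $\g{h}$, we write $\g{h}^\perp=\g{g}\ominus\g{h}$ and
\[
\nu=\g{p}\cap\g{h}^\perp.
\]
The tangent space of $H\cdot o$ at $o$ is the orthogonal projection of $\g{h}$ onto $\g{p}$, and $\nu$ is the normal space.
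Recall that $\nu$ is a \emph{Lie triple system} if $[[\nu,\nu],\nu]\subseteq\nu$.
In that case $[\nu,\nu]\oplus\nu$ is a subalgebra, and $\exp_o(\nu)$ is a closed totally geodesic submanifold.
The following criterion is~\cite[Theorem~4.1]{BDT}; it goes back to Gorodski~\cite{Gorodski} in the compact setting.

\begin{proposition}\label{prop:criterion}
Let $H\subseteq G$ be a closed connected subgroup whose orbits form a foliation, and let $o\in M$ be any point.
The action of $H$ is polar if and only if $\nu$ is a Lie triple system and $[\nu,\nu]\subseteq\g{h}^\perp$.
If so, $\exp_o(\nu)$ is a section.
\end{proposition}

\section{The examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}~(\ref{it:examples})}]
We first check that
\begin{equation}\label{eq:triple}
[[\theta U,V],V']\in\g{v}\qquad\text{for all }U,V,V'\in\g{v}.
\end{equation}
Since $[V,V']=0$, this expression is symmetric in $V$ and $V'$, so we may take $V'=V$.
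By linearity in $U$, we may also assume that $U=V$ or $U\perp V$.
Now apply Lemma~\ref{lemma:roots}~(i).
In the first case $[[\theta V,V],V]\in\R V$.
In the second, $[\theta U,V]$ is fixed by $\theta$, and hence
$[[\theta U,V],V]=[[U,\theta V],V]=[U,[\theta V,V]]\in\R U$.

Being a connected Lie subgroup of $AN$, the group $\s{S}_{\g{b},\g{v}}$ is closed and acts freely, so its orbits form a foliation.
The normal space at $o$ is $\nu=\g{b}\oplus(1-\theta)\g{v}$.
By~\eqref{eq:brackets}, $[\nu,\nu]$ is spanned by the vectors
\[
(1+\theta)[\theta U,V]=[\theta U,V]-[\theta V,U]\in\g{k}_0
\qquad\text{and, if $\g{b}=\g{a}$,}\qquad (1+\theta)U,
\]
where $U,V\in\g{v}$.
All of them are orthogonal to $\g{s}_{\g{b},\g{v}}$.
Those of the first kind normalize $\nu$ by~\eqref{eq:triple}.
So do those of the second kind, because $[B,(1+\theta)U]=(1-\theta)U$ and $[(1+\theta)U,(1-\theta)V]=(1-\theta)[\theta U,V]\in\g{a}$.
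Proposition~\ref{prop:criterion} shows that the action is polar.
\end{proof}

The next proof is the only one that involves $\F$.
We use the usual model $\g{g}_\alpha\cong\F^{n-1}$, $\g{g}_{2\alpha}\cong\operatorname{Im}\F$, in which the inner product and the bracket on $\g{g}_\alpha$ are nonzero multiples of the real and imaginary parts of the standard Hermitian form (see~\cite{BTV}).
For $\F=\R$, $\C$, $\HH$, the group $\Ad(K_0)|_{\g{g}_\alpha}$ contains $\s{SO}(n-1)$, $\s{U}(n-1)$, $\s{Sp}(n-1)$, respectively.
For $\F=\OO$ it is $\s{Spin}(7)$, acting transitively on the unit sphere.

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}~(\ref{it:congruence})}]
The abelian subspaces of $\g{g}_\alpha$ are the real spans of $\F$-orthonormal systems.
Hence their dimensions are $0,\dots,n-1$, and $K_0$ is transitive on those of a given dimension.
It follows that the conjugacy class of $\s{S}_{\g{b},\g{v}}$ depends only on $\dim\g{b}$ and $\dim\g{v}$.

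Conversely, if $\g{b}=0$, the leaf through $o$ contains the complete geodesic $A\cdot o$ of $M$.
If $\g{b}=\g{a}$, then $\s{S}_{\g{b},\g{v}}\subseteq N$, so $f$ is constant on each leaf and no leaf contains a complete geodesic of $M$.
Thus the congruence class of the foliation determines $\dim\g{b}$.
It also determines the codimension $\dim\g{b}+\dim\g{v}$.
\end{proof}

\section{General results}\label{sec:general}

For the rest of the note, $H\subseteq G$ is a closed connected subgroup whose orbits form a nontrivial polar foliation.
In this section we adapt the pair $(o,x)$ to this foliation.

\subsection{The point at infinity}\hfill

We start with a classical fixed point property.

\begin{lemma}\label{lemma:solvable}
A connected solvable Lie subgroup $S\subseteq G$ fixes a point of $\overline{M}$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim S$.
If $S$ is not trivial, it is generated by a connected normal subgroup $S'$ of codimension one and a one-parameter group $\Exp(\R X)$.
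If $S'$ has fixed points in $M$, they form a complete connected totally geodesic submanifold.
Its closure in $\overline{M}$ is a closed ball preserved by the flow $\Exp(tX)$, and this flow has a stationary point there by Brouwer's theorem.
Otherwise, the fixed point set of $S'$ is a nonempty subset of $M(\infty)$.
It has at most two elements, since a group fixing three ideal points also fixes the point of $M$ where a Busemann function of the first is smallest on the geodesic joining the other two.
The flow preserves this finite set, and so fixes it pointwise.
\end{proof}

\begin{proposition}\label{prop:infinity}
Some closed connected subgroup of $H$ has the same orbits as $H$ and fixes a point of $M(\infty)$.
\end{proposition}

\begin{proof}
Take a Levi decomposition $H=RL$, with $R$ the radical, and an Iwasawa decomposition $L=N_LA_LK_L$.
The semisimple group $L$ is linear, so its center is finite and the connected group $K_L$ is compact.
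The closure $S$ of $RN_LA_L$ is a connected solvable subgroup of $H$, and $H=SK_L$.

By Cartan's fixed point theorem we may choose $o$ so that $K_L\subseteq K$.
If $T\in\g{h}\cap\g{k}$, then $\ad(T)$ preserves $\nu$, and Proposition~\ref{prop:criterion} gives $\langle[T,\xi],\eta\rangle=-\langle T,[\xi,\eta]\rangle=0$ for all $\xi,\eta\in\nu$.
Hence $K_L$ fixes every point $q$ of the section $\exp_o(\nu)$, and $H\cdot q=S\cdot q$ for all such $q$.
As the section meets every $H$-orbit, $S$ and $H$ have the same orbits.
These are not points, so the fixed point given by Lemma~\ref{lemma:solvable} lies in $M(\infty)$.
\end{proof}

We may therefore assume that $H$ fixes a point $x\in M(\infty)$.
Then $\g{h}\subseteq\g{k}_0\oplus\g{a}\oplus\g{n}$ for \emph{every} choice of base point $o$, and we now make use of this freedom.

\subsection{The base point}\hfill

Fix a section $\Sigma$ as in Proposition~\ref{prop:criterion}.
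Since all leaves have the same dimension, $T_q\Sigma$ is the whole normal space of $H\cdot q$ at each $q\in\Sigma$.

\begin{lemma}\label{lemma:basepoint}
The base point $o\in\Sigma$ can be chosen so that $B\in\nu$ or $B\perp\nu$.
\end{lemma}

\begin{proof}
Let $f$ be a Busemann function of $x$ and let $p\in\Sigma$.
The set $\{q\in\Sigma: f(q)\leq f(p)\}$ is closed and convex.
If it is bounded, $f|_\Sigma$ attains a minimum at some point $o$, and there $\operatorname{grad}f$ is orthogonal to $\Sigma$.
This means that $B\perp\nu$.
If it is unbounded, it contains a geodesic ray issuing from $p$.
Since $f$ is bounded above on this ray, the ray converges to $x$.
Taking $o=p$, we get $B\in\nu$.
\end{proof}

From now on, $o$ is such a point.
The next result is the key to the classification.

\begin{proposition}\label{prop:graded}
If $Y\in[\nu,\nu]\oplus\nu$, then each of the five components of $Y$ in the decomposition~\eqref{eq:roots} is orthogonal to $\g{h}$.
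\end{proposition}

\begin{proof}
By Proposition~\ref{prop:criterion}, $\g{m}=[\nu,\nu]\oplus\nu$ is a subalgebra contained in $\g{h}^\perp$.
An $\ad(B)$-invariant subspace contains the components of all its elements, so it is enough to show that one of $\g{m}$ and $\g{h}^\perp$ is $\ad(B)$-invariant.

If $B\in\nu$, then $\g{m}$ is invariant.
If $B\perp\nu$, then $B$ is tangent to $H\cdot o$, so $B+T\in\g{h}$ for some $T\in\g{k}$.
Here $T\in\g{k}_0$, because $\g{h}\subseteq\g{k}_0\oplus\g{a}\oplus\g{n}$.
The operator $\ad(B+T)$ preserves $\g{h}$ and commutes with its adjoint $\ad(B-T)$.
The adjoint of a normal operator is a polynomial in that operator, so $\ad(B-T)$ preserves $\g{h}$ as well.
Adding the two, we see that the symmetric operator $\ad(B)$ preserves $\g{h}$, and therefore also $\g{h}^\perp$.
\end{proof}

\section{Polar foliations on hyperbolic spaces}\label{sec:classification}

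We keep the choices made in Section~\ref{sec:general} and define
\[
\g{b}=\g{a}\cap\g{h}^\perp,\qquad
\g{v}=\g{g}_\alpha\cap\g{h}^\perp,\qquad
\g{z}=\g{g}_{2\alpha}\cap\g{h}^\perp,\qquad
\g{w}=\g{g}_\alpha\ominus\g{v}.
\]
We have $\g{p}=\g{a}\oplus(1-\theta)\g{n}$ and $\theta\g{n}\subseteq\g{h}^\perp$.
Thus Proposition~\ref{prop:graded} gives
\begin{equation}\label{eq:split}
\nu=\g{b}\oplus(1-\theta)(\g{v}\oplus\g{z}),
\qquad\text{that is,}\qquad
\g{h}_{\g{a}\oplus\g{n}}=(\g{a}\ominus\g{b})\oplus\g{w}\oplus(\g{g}_{2\alpha}\ominus\g{z}),
\end{equation}
where the subscript denotes orthogonal projection onto $\g{a}\oplus\g{n}$.
Our goal is to show that $\g{v}$ is abelian and that $H$ has the same orbits as $\s{S}_{\g{b},\g{v}}$.

\begin{proposition}\label{prop:normal}
We have $\g{z}=0$ and $[\g{v},\g{v}]=0$.
In particular, $\g{h}_{\g{a}\oplus\g{n}}=\g{s}_{\g{b},\g{v}}$.
\end{proposition}

\begin{proof}
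For $U,V\in\g{v}$ and $Z\in\g{z}$, the space $[\nu,\nu]$ contains
\begin{equation}\label{eq:nunu}
\begin{aligned}
{}[(1-\theta)U,(1-\theta)V]&=(1+\theta)\bigl([U,V]-[\theta U,V]\bigr),\\
[(1-\theta)U,(1-\theta)Z]&=(1+\theta)J_ZU.
\end{aligned}
\end{equation}
Applying Proposition~\ref{prop:graded} to the $\g{g}_{2\alpha}$-component of the first vector and the $\g{g}_\alpha$-component of the second, we obtain
\[
[\g{v},\g{v}]\subseteq\g{z}\qquad\text{and}\qquad J_Z\g{v}\subseteq\g{v}.
\]
So it suffices to prove that $\g{z}=0$.

Suppose that $Z\in\g{z}$ is nonzero, and let $W\in\g{w}$.
Since $J_Z$ is skew-symmetric, $J_ZW\in\g{w}$.
By~\eqref{eq:split} there are $T,T'\in\g{k}_0$ such that $T+W$ and $T'+J_ZW$ lie in $\g{h}$, and then
\[
0=\langle Z,[T+W,T'+J_ZW]\rangle=\langle Z,[W,J_ZW]\rangle=\lvert J_ZW\rvert^2.
\]
By Lemma~\ref{lemma:roots}~(ii) we get $\g{w}=0$, so $\g{v}=\g{g}_\alpha$ and $\g{z}\supseteq[\g{g}_\alpha,\g{g}_\alpha]=\g{g}_{2\alpha}$.
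Now take a nonzero $U\in\g{v}$ and put $V=J_ZU$.
By~\eqref{eq:nunu}, the Lie triple system $\nu$ contains $[(1+\theta)V,(1-\theta)V]=2[\theta V,V]$, which spans $\g{a}$.
Hence $\nu=\g{p}$, contrary to the assumption that the foliation is nontrivial.
\end{proof}

Accordingly, each $X\in\g{h}$ decomposes as
\[
X=T_X+c_XB+W_X+Z_X,\qquad
T_X\in\g{k}_0,\quad c_XB\in\g{a}\ominus\g{b},\quad W_X\in\g{w},\quad Z_X\in\g{g}_{2\alpha},
\]
and $X\mapsto W_X$ maps $\g{h}$ onto $\g{w}$.
It remains to control the components $T_X$.

\begin{proposition}\label{prop:centralize}
We have $[T_X,\g{v}]=0$ for all $X\in\g{h}$.
\end{proposition}

\begin{proof}
Fix $U\in\g{v}$.
For every $V\in\g{v}$, polarity and~\eqref{eq:nunu} give
\[
0=\langle X,(1+\theta)[\theta U,V]\rangle=2\langle T_X,[\theta U,V]\rangle=2\langle[T_X,U],V\rangle,
\]
so $[T_X,U]\in\g{w}$.
Moreover, for $X,Y\in\g{h}$ we have
\[
0=\langle[X,Y],U\rangle
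=\langle[T_X,W_Y]-[T_Y,W_X],U\rangle
=\langle W_X,[T_Y,U]\rangle-\langle[T_X,U],W_Y\rangle.
\]
In particular, $W_X=0$ implies $[T_X,U]=0$.
Therefore $\Phi(W_X)=[T_X,U]$ defines an endomorphism $\Phi$ of $\g{w}$, and the same equation says that $\Phi$ is symmetric.

Let $t\in\R$.
The orbit of $H$ through $\Exp(tU)\cdot o$ is congruent to the orbit through $o$ of the group with Lie algebra $e^{-t\ad(U)}\g{h}\subseteq\g{k}_0\oplus\g{a}\oplus\g{n}$.
Its dimension is thus that of the projection of this Lie algebra onto $\g{a}\oplus\g{n}$.
For $X\in\g{h}$,
\[
e^{-t\ad(U)}X\equiv T_X+c_X(B+tU)+(\id+t\Phi)W_X \pmod{\g{g}_{2\alpha}}.
\]
All orbits have the dimension of $\g{s}_{\g{b},\g{v}}$, so
\[
\dim(\g{a}\ominus\g{b})+\dim\g{w}+\dim\g{g}_{2\alpha}
\leq\dim(\g{a}\ominus\g{b})+\operatorname{rank}(\id+t\Phi)+\dim\g{g}_{2\alpha}.
\]
Hence $\id+t\Phi$ is invertible for every real $t$.
The symmetric operator $\Phi$ then has no nonzero eigenvalue, and so $\Phi=0$.
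\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}~(\ref{it:classification})}]
Let $C$ be the identity component of the subgroup of $K_0$ that acts trivially on $\g{v}$.
It normalizes $\s{S}_{\g{b},\g{v}}$.
It also acts trivially on $\nu=\g{b}\oplus(1-\theta)\g{v}$, so it fixes $\Sigma=\exp_o(\nu)$ pointwise.
By Propositions~\ref{prop:normal} and~\ref{prop:centralize}, $\g{h}$ is contained in the Lie algebra of the group $\s{S}_{\g{b},\g{v}}C$.
As $H$ is connected, for every $q\in\Sigma$ we get
\[
H\cdot q\subseteq\s{S}_{\g{b},\g{v}}C\cdot q=\s{S}_{\g{b},\g{v}}\cdot q.
\]
Both orbits are closed connected submanifolds of dimension $\dim\g{s}_{\g{b},\g{v}}$, so they coincide.
Since $\Sigma$ meets every orbit of $H$, the given foliation is the orbit foliation of $\s{S}_{\g{b},\g{v}}$, and $\g{v}$ is abelian by Proposition~\ref{prop:normal}.
\end{proof}

\end{document}
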